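\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\overline{G}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\arraystretch}{1.25}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title[Regular maps of negative prime-power characteristic]{A short proof of the classification of regular maps with Euler characteristic a negative odd prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
Conder, Gill and \v{S}ir\'a\v{n} divided the regular maps of Euler characteristic $-r^d$, with $r$ an odd prime, into $18$ non-empty families. We give a short proof of their theorem from the Gorenstein--Walter theorem and textbook group theory, with no use of a computer or of a census of maps. The proof also narrows several of the families, and corrects one of the stated bounds on $d$.
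\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{regular map} is a cellular embedding of a connected graph in a closed surface whose automorphism group is transitive on flags; see \cite{Sir} for background. It has \emph{type} $\{m,n\}$ if its faces have length $m$ and its vertices have valency $n$, and we take $m,n\ge3$. The map is determined by its automorphism group $G$ together with three generating involutions $a,b,c$ for which
\[ ac,\qquad x=ab,\qquad y=bc \]
have orders $2$, $m$ and $n$. Exchanging $a$ and $c$ gives the dual map. The dihedral groups $\gen{a,b}$, $\gen{a,c}$ and $\gen{b,c}$ are the stabilisers of a face, an edge and a vertex, so the Euler characteristic is
\begin{equation}\label{e:euler}
\chi=\frac{|G|}{2m}-\frac{|G|}{4}+\frac{|G|}{2n}=-\frac{|G|}{4mn}\,(mn-2m-2n).
\end{equation}
The surface is non-orientable precisely when $G=\gen{x,y}$, and then $G$ is called a \emph{$(2,m,n)^*$-group}. This is always so when $\chi$ is odd.

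For an odd prime $r$, the regular maps with $\chi=-r$ were classified by Breda d'Azevedo, Nedela and \v{S}ir\'a\v{n} \cite{BNS}, and simpler proofs were given in \cite{CST,CS}. The case $\chi=-r^2$ was settled in \cite{CPS}. Tian and Li treated $-r^3$, and then $-r^4$ for $r\ge5$; see \cite{LT1}. The theorem for arbitrary exponent is due to Conder, Gill and \v{S}ir\'a\v{n} \cite{CGS}, and our purpose is to prove it more simply.

We write $O(G)$ for the largest normal subgroup of odd order, $O_r(G)$ for the largest normal $r$-subgroup, $D_k$ for the dihedral group of order $2k$, and $V$ for $C_2\times C_2$. A group is \emph{almost Sylow-cyclic} if its Sylow subgroups of odd order are cyclic and its Sylow $2$-subgroups have a cyclic subgroup of index at most $2$.

\begin{thm}\label{t:main}
Let $G$ be a finite $(2,m,n)^*$-group with $\chi=-r^d$, where $r$ is an odd prime and $d\ge1$. Put $O=O(G)$ and $N=O_r(G)$. Then one of the following holds.
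\begin{enumerate}
\item[(A)] $G/O\cong\PSL_2(q)$, $O=N$, and the parameters are as in a row of Table~$\ref{t:A}$.
\item[(B)] $G/O\cong\PGL_2(q)$ and $G/N\cong(\PSL_2(q)\times C_\ell).2$, where $\ell$ is coprime to $r\,|\PSL_2(q)|$, and the parameters are as in a row of Table~$\ref{t:B}$, with $s\ge0$ and $r^s$ dividing $|N|$.
\item[(C)] $G$ is soluble, $G/N$ is almost Sylow-cyclic, and the parameters are as in a row of Table~$\ref{t:C}$. There $i\ge0$ and $s\ge1$, the integers $j$ and $k$ are odd and coprime, and $\ell\equiv3\bmod6$ in rows {\rm C5} to {\rm C7}.
\end{enumerate}
Each of the $18$ rows occurs.
\end{thm}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $q$ & $\{m,n\}$ & $r$ & $d\ge$ & $-\chi$\\ \hline
A1 & 5 & $\{5,5\}$ & 3 & 1 & $3|O|$\\
A2 & 5 & $\{3,15\}$ & 3 & 1 & $3|O|$\\
A3 & 13 & $\{3,13\}$ & 7 & 2 & $49|O|$\\
A4 & 13 & $\{3,7\}$ & 13 & 1 & $13|O|$\\ \hline
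\end{tabular}
\smallskip
\caption{The families with $G/O\cong\PSL_2(q)$}\label{t:A}
\end{table}

\begin{table}[ht]
\centering\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $q$ & $\{m,n\}$ & $r$ & $d\ge$ & $-\chi$ & Notes\\ \hline
B1 & 5 & $\{4,6\}$ & 5 & 1 & $5|O|$ & $\ell=1$\\
B2 & 5 & $\{20,30\}$ & 5 & 5 & $25|O|$ & $\ell=1$\\
B3 & 7 & $\{3\ell r^s,8r^s\}$ & 7 & 1 & $7^{1-s}|N|(12\ell r^s-3\ell-8)$ & \\
B4 & 9 & $\{5\ell r^s,8r^s\}$ & 3 & 1 & $3^{2-s}|N|(20\ell r^s-5\ell-8)$ & \\
B5 & $p$ & $\{\ell pr^s,(p+1)r^s\}$ & $r^t=\frac{p-1}2$ & $2r^t+t+1$ & $r^{t-s}|N|\big(\ell r^s\frac{p(p+1)}2-\ell p-p-1\big)$ & $p\ge7$ prime, $s\ge1$\\
B6 & 5 & $\{4,5\}$ & 3 & 1 & $3$ & $\ell=1$, $N=1$\\
B7 & 5 & $\{4r^s,5r^s\}$, $s\in\{0,2\}$ & 3 & 2 & $3^{s+1}|N|$ & $\ell=1$, $N\ne1$\\ \hline
\end{tabular}
\smallskip
\caption{The families with $G/O\cong\PGL_2(q)$}\label{t:B}
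\end{table}

\begin{table}[ht]
\centering\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $G/N$ & $\{m,n\}$ & $r$ & $d\ge$ & $-\chi$ & $|N|\ge$\\ \hline
C1 & $D_4$ & $\{6,4\}$ & 3 & 1 & $|N|/3$ & $9$\\
C2 & $D_\ell$, $\ell=1+3^i$ & $\{6,3\ell\}$ & 3 & 1 & $3^{i-1}|N|$ & $9$\\
C3 & $D_j\times D_k$ & $\{2j,2k\}$ & $3\bmod4$ & 1 & $|N|(jk-j-k)$ & $1$\\
C4 & $D_j\times D_k$ & $\{2jr^s,2kr^s\}$ & $3\bmod4$ & $5$ if $r>3$ & $r^{-s}|N|(jkr^s-j-k)$ & $r^{2s}$\\
C5 & $V\rtimes D_\ell$ & $\{4,\ell\}$ & $5\bmod6$ & 1 & $|N|(\ell-4)$ & $1$\\
C6 & $V\rtimes D_\ell$ & $\{4r^s,\ell r^{s-1}\}$ & 3 & 3 & $r^{-s}|N|(2\ell r^s-12-\ell)$ & $r^{s+1}$\\
C7 & $V\rtimes D_\ell$ & $\{4r^s,\ell r^s\}$ & $5\bmod6$ & $s^2\log_2r-2s+1$ & $r^{-s}|N|(2\ell r^s-4-\ell)$ & $r^{2s}$\\ \hline
\end{tabular}
\smallskip
\caption{The soluble families}\label{t:C}
\end{table}

Each row is contained in the row with the same label in \cite[Theorem~1]{CGS}, and several are narrower.
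\begin{itemize}
\item In \cite{CGS}, rows B6 and B7 allow any prime $q=2r^t-1$ and any $\ell$. We show that $q=5$ and $\ell=1$, so the bounds given there for $q>5$ hold vacuously.
\item In B5, our bound implies the bound $d\ge r^t+3t+1$ given there, since $r^t\ge 2t$.
\item Our C1 is the case $i=0$ of the family $\ell=3+3^i$. The two exponents $(\alpha,\beta)$ used there become $(s,s)$ in C4 and C7, and $(s,s-1)$ in C6.
\end{itemize}
One note in \cite{CGS} needs correcting. It asserts that $d\ge5$ in B6 when $t=1$. This fails for $\PGL_2(5)$ of type $\{4,5\}$, which has $d=1$ and which \cite{CGS} also assigns to B6. By Theorem~\ref{t:main}, B6 contains no other group.

Like \cite{CGS}, we start from the Gorenstein--Walter theorem. The savings come from three observations. First, $O/N$ is cyclic, and the generators act on it in a prescribed way. This replaces both an induction on the generalised Fitting subgroup and the classification of maps with almost Sylow-cyclic group. Second, $m$ and $n$ contain the same power of $r$, outside five small types. This reduces the arithmetic to one equation, \eqref{e:main} below. Third, $a$, $b$ and $c$ invert visible elements of $N$. This bounds $|N|$ from below without Schur multipliers or the Feit--Tits theorem on projective representations.

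Several ingredients are known, although we prove them here. Lemma~\ref{l:sylow} is essentially \cite[Lemma~3.2]{CPS}, and Lemma~\ref{l:size}(a) rests on \cite[Lemma~4.3]{CPS}. The cyclicity of $O/N$ appears in a lemma of Tian and Li, restated in \cite[\S2.3]{LT1}, and Gill uses a similar Fitting subgroup argument in \cite[\S4]{Gil}. The count in Lemma~\ref{l:three} is a case of the prime graph method of \cite{Gil}, which also underlies \cite[\S\S3--4]{CGS}. The two constructions in Section~\ref{s:ex} are adapted from \cite[\S6]{CGS}; for the first see also \cite[Theorem~5.4]{CPS} and \cite[\S1]{LT2}.

Section~\ref{s:str} contains the structural lemmas. Sections~\ref{s:A}, \ref{s:B} and \ref{s:C} prove parts (A), (B) and (C). Section~\ref{s:ex} gives an example for each row, and Section~\ref{s:rem} contains closing remarks.

\section{Structural theory}\label{s:str}

Until the end of Section~\ref{s:C}, $G$, $O$ and $N$ are as in Theorem~\ref{t:main}. Put $\bG=G/O$ and $H=G/N$. Images in $\bG$ carry a bar, and $\bar m,\bar n$ are the orders of $\bar x,\bar y$. Images in $H$ keep their names. We write $k_r$ and $k_{r'}$ for the $r$-part and the $r'$-part of an integer $k$. Once $G/N$ and the type are known, the entry for $-\chi$ in the tables is just \eqref{e:euler}, and we shall not repeat this substitution.

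We use two deep results. Groups of odd order are soluble \cite{FT}. If a finite group $G$ has dihedral Sylow $2$-subgroups (the four-group included), then $G/O(G)$ is a $2$-group, or $A_7$, or lies between $\PSL_2(q)$ and $\PGaL_2(q)$ for some odd $q$ \cite{GW}. The other facts about finite groups that we use are in \cite{Gor}, and those about $\PGL_2(q)$ are in \cite{Dic}.

\begin{lem}\label{l:sylow}
For each prime $\rho\ne r$, one of $\gen{a,b}$, $\gen{a,c}$, $\gen{b,c}$ contains a Sylow $\rho$-subgroup of $G$. For odd $\rho$, that Sylow subgroup lies in $\gen x$ or $\gen y$. The same holds in every quotient of $G$.
\end{lem}

\begin{proof}
By \eqref{e:euler}, $\chi$ is a signed sum of the indices of the three subgroups, so $\rho$ does not divide all three indices. Sylow subgroups map onto Sylow subgroups.
\end{proof}

\begin{lem}\label{l:top}
The group $\bG$ is a dihedral $2$-group, or $S_4$, or $\PSL_2(q)$ or $\PGL_2(q)$ with $q\ge5$ odd.
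\end{lem}

\begin{proof}
The Sylow $2$-subgroups are dihedral, by Lemma~\ref{l:sylow} and because $\gen{a,c}\cong V$. So \cite{GW} applies. If $\bG\cong A_7$, then $r=3$, since the Sylow $3$-subgroups are not cyclic. Each of $4$, $5$ and $7$ must then divide $\bar m$ or $\bar n$. But $A_7$ has no element of order $20$, $28$ or $35$.

Suppose that $\PSL_2(q)\le\bG\le\PGaL_2(q)$, and that $\bG$ contains an involution $\sigma\notin\PGL_2(q)$. The associated field automorphism $z\mapsto z'$ has order $2$. Choose coordinates on the projective line so that $\sigma$ exchanges $0$ and $\infty$. Then $\sigma(z)=\lambda/z'$ with $\lambda'=\lambda$. Both $-1$ and $\lambda$ lie in the fixed field, so they are squares in $\F_q$. Hence $z\mapsto-z$ and $z\mapsto\lambda/z$ lie in $\PSL_2(q)$. Together with $\sigma$ they generate $C_2^3$, which no dihedral group contains. Thus $\bar a,\bar b,\bar c\in\PGL_2(q)$. Finally, $\PGL_2(3)\cong S_4$, while $\PSL_2(3)$ is not generated by involutions.
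\end{proof}

\begin{lem}\label{l:core}
The group $O/N$ is cyclic of order prime to $r$, and the derived group $\bG'$ acts trivially on it. Moreover $O/N=X\times Y$, where
\begin{itemize}
\item $X\le\gen x$ is inverted by $a$ and $b$, and centralised by $c$;
\item $Y\le\gen y$ is inverted by $b$ and $c$, and centralised by $a$.
\end{itemize}
In $H$, the elements $x$ and $y$ have orders $|X|\bar m$ and $|Y|\bar n$.
\end{lem}

\begin{proof}
Let $F$ be the Fitting subgroup of $O/N$. Its order is prime to $r$ because $O_r(H)=1$, so it is cyclic by Lemma~\ref{l:sylow}. Hence $H/C_H(F)$ is abelian. Being generated by involutions, it is a $2$-group, so $O/N$ centralises $F$. A soluble group has self-centralising Fitting subgroup, and therefore $O/N=F$.

Let $T\ne1$ be a Sylow subgroup of $F$. As $T$ is normal in $H$, Lemma~\ref{l:sylow} puts it in $\gen x$ or in $\gen y$, say in $\gen x$. Then $a$ and $b$ invert $T$, and $c$ either inverts or centralises it. If $c$ inverted $T$, then $H=\gen{x,y}$ would centralise $T$, which $b$ does not. This gives the decomposition. Since $x$ inverts $Y$, we have $\gen x\cap F=X$, and likewise $\gen y\cap F=Y$.
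\end{proof}

\begin{lem}\label{l:parts}
Let $\varepsilon=1$ if $mn$ is odd, and $\varepsilon=2$ otherwise. Then $mn-2m-2n=\varepsilon\gcd(m,n)\,r^e$ for some $e\ge0$. Furthermore $m_r=n_r$, unless $r$ divides $mn$ and the type is one of
\[ \{3,7\},\quad\{3,8\},\quad\{3,9\},\quad\{4,5\},\quad\{4,6\}. \]
In particular, $m_r=n_r$ whenever $m_{r'},n_{r'}\ge3$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:sylow}, $|G|$ is a power of $r$ times $\lcm(2m,2n,4)=4\,\lcm(m,n)/\varepsilon$. The first claim now follows from \eqref{e:euler}.

Let $g=\gcd(m,n)$ and suppose that $m_r\ne n_r$. Then $r$ divides exactly one of $m/g$ and $n/g$, so it does not divide $(mn-2m-2n)/g$. Thus $e=0$. Taking $m<n$, we get $mn-2m-2n\le2g\le2(n-m)$, and so $m\le4$. If $m=3$, then $n=6+\varepsilon g\in\{7,8,9,12\}$. If $m=4$, then $n=4+g\in\{5,6,8\}$. The types $\{3,12\}$ and $\{4,8\}$ have $m_r=n_r$, which leaves the five listed.
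\end{proof}

When $m_r=n_r$ we write $m=r^su$ and $n=r^sv$ with $r\nmid uv$. Lemma~\ref{l:parts} then reads
\begin{equation}\label{e:main}
r^suv-2(u+v)=\varepsilon\gcd(u,v)\,r^e .
\end{equation}
Two remarks will solve this equation for us. First,
\begin{equation}\label{e:s}
\text{if } u,v\ge3,\ \gcd(u,v)\le2 \text{ and } s\ge1,\quad\text{then } e>s \text{ and } r^s=(u+v)_r .
\end{equation}
Indeed the left side of \eqref{e:main} is at least $r^s\big(uv-\frac23(u+v)\big)\ge5r^s$, and the right side is at most $4r^e$. So $e>s$, and comparing $r$-parts gives the rest. Second, if $Q$ is an integer polynomial, $R$ is a power of $r$, and $r\nmid\kappa$, then reduction modulo $R$ shows that
\begin{equation}\label{e:Q}
Q(R)=\kappa r^e\quad\Longrightarrow\quad R\mid Q(0)\ \text{ or }\ Q(R)=\kappa\,|Q(0)|_r .
\end{equation}

The next lemma supplies the lower bounds on $|N|$. Note that $H$ acts on the $\F_r$-space $N/\Phi(N)$.

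\begin{lem}\label{l:size}
{\rm(a)} We have $|N|\ge|\gen x\cap N|\cdot|\gen y\cap N|$.

{\rm(b)} Suppose that one of $a,b,c$ inverts a non-trivial element of $N$, and that its image lies in a minimal normal subgroup $W$ of $H$. Then $W$ acts faithfully on $N/\Phi(N)$. If $W$ contains a four-group whose involutions are conjugate in $H$, then $|N|\ge r^3$.
\end{lem}

\begin{proof}
(a) An element of $\gen x\cap\gen y\cap N$ is central in $G$, is inverted by $b$, and has odd order. So it is trivial.

(b) By Burnside's theorem, a non-trivial $r'$-automorphism of $N$ acts non-trivially on $N/\Phi(N)$. So $W$ acts non-trivially, and hence faithfully. If the dimension were at most $2$, then one involution of the four-group would act as $-1$. All three would then act as $-1$, which is absurd.
\end{proof}

Finally, we determine $\bar m$ and $\bar n$ in the insoluble cases. Let $q$ be a power of the odd prime $p$, and let $K=\PSL_2(q)$. Suppose that $\bG=K$ with $q\ge7$, or that $\bG=\PGL_2(q)$ with $q\ge5$. Choose $\eta=\pm1$ with $q\equiv\eta\bmod4$, and put
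\[
B=\frac{q+\eta}2,\qquad
A=\begin{cases}(q-\eta)/2&\text{if }\bG=K,\\ q-\eta&\text{otherwise,}\end{cases}\qquad
A_0=\begin{cases}A&\text{if }4\mid A,\\ A/2&\text{otherwise.}\end{cases}
\]
Then $|\bG|=2qAB$, and $q$, $A_0$, $B$ are pairwise coprime and at least $3$. The order of an element of $\bG$ is $p$, or divides $A$, or divides $2B$; when $\bG=K$, we may replace $2B$ by $B$.

\begin{lem}\label{l:three}
One of $q$, $A_0$, $B$ is a power $R$ of $r$. Of the other two, one divides $\bar m$ and the other divides $\bar n$. We have $r\nmid\bar m\bar n$ and $m_r=n_r$. If $q$ divides $\bar m$, then $\bar m=q=p$, and $\bar b\in K$ if and only if $\eta=1$.
\end{lem}

\begin{proof}
By a \emph{block} of one of the three numbers we mean its $\rho$-part, for a prime $\rho\ne r$ dividing it. An even block is a multiple of $4$, and is half the order of a Sylow $2$-subgroup. So by Lemma~\ref{l:sylow}, every block divides $\bar m$ or $\bar n$. On the other hand, no element order is divisible by blocks of two different numbers. Hence one number has no block, and is a power of $r$. The other two are prime to $r$, and divide $\bar m$ and $\bar n$ in some order. The list of element orders now gives $r\nmid\bar m\bar n$, so $m_r=n_r$ by Lemma~\ref{l:parts}.

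If $q\mid\bar m$, then $\bar m=q=p$, and we may take $\bar x$ to be $z\mapsto z+1$. As $\bar b$ inverts $\bar x$, it has the form $z\mapsto\beta-z$, with determinant $-1$. This is a square if and only if $\eta=1$.
\end{proof}

\section{The case $G/O\cong\PSL_2(q)$: proof of part (A)}\label{s:A}

Here $\bG$ is perfect, so it acts trivially on $O/N$. But $b$ inverts $O/N$, and therefore $O=N$.

Suppose first that $q=5$. Since $\bG$ is not dihedral, $\bar m,\bar n\in\{3,5\}$. They are not both $3$, since the $(2,3,3)$ triangle group has order $12$. So $mn$ is an odd multiple of $5$, and $m_r=n_r$ by Lemma~\ref{l:parts}.

If $\bar m=\bar n=5$, then $r=3$ by Lemma~\ref{l:sylow}, and \eqref{e:main} becomes $5\cdot3^s-4=3^e$. Thus $s=0$, which is A1. If $\{\bar m,\bar n\}=\{3,5\}$, then according as $r=3$, $r=5$ or $r>5$, equation \eqref{e:main} says that
\[ 5\cdot3^s-12,\qquad 3\cdot5^s-8,\qquad\text{or}\qquad 15r^s-16 \]
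is a power of $r$. Positivity forces $s\ge1$. The last two numbers then exceed $1$ and are prime to $r$. For $s\ge2$ the first exceeds $3$ and is not divisible by $9$. So $r=3$ and $s=1$, which is A2.

Now let $q\ge7$. Lemma~\ref{l:three} gives $(u,v)=(\bar m,\bar n)$, and up to duality it leaves the six cases of Table~\ref{t:psl}:
\begin{itemize}
\item $R=q$, $u=B$, and $v=A$ or $v=A_0=A/2$ (cases 1 to 3);
\item $R=B$, $u=q=p$, and $v=A$ or $v=A_0=A/2$ (cases 4 and 5);
\item $R=A_0=A/2$, $u=q=p$ and $v=B$ (case 6).
\end{itemize}
In cases 4 to 6 we have $\eta=1$, because $\bar b\in K$.

By \eqref{e:s}, $s\ge1$ requires $r\mid u+v$. This happens only in case 1, where then $r^s=R$, and in case 5 with $r=3$. In the latter case $v$ is odd and at least $3$, so $R\ge27$ and $r^s=3$. The table lists the resulting forms of \eqref{e:main}, with the solutions given by \eqref{e:Q}. For example, in case 2 either $R=5$, when the left side is negative, or the left side is $8$ or $40$. These give $R=13$ and $R=15$, and $15$ is not a prime power.

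\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Case & $R$ & $\{u,v\}$ & $u+v$ & $r^s$ & Equation & Solutions $R$\\ \hline
1 & $q$ & $\{\frac{R+1}2,\frac{R-1}2\}$ & $R$ & $1$ & $R^2-8R-1=8r^e$ & $9$\\
 & & & & $R$ & $R^2-9=8r^{e-s}$ & $9$\\
2 & $q$ & $\{\frac{R+1}2,\frac{R-1}4\}$ & $\frac{3R+1}4$ & $1$ & $R^2-12R-5=8r^e$ & $13$\\
3 & $q$ & $\{\frac{R-1}2,\frac{R+1}4\}$ & $\frac{3R-1}4$ & $1$ & $R^2-12R+3=8r^e$ & none\\
4 & $\frac{p+1}2$ & $\{2R-1,R-1\}$ & $3R-2$ & $1$ & $2R^2-9R+5=2r^e$ & $5$\\
5 & $\frac{p+1}2$ & $\{2R-1,\frac{R-1}2\}$ & $\frac{5R-3}2$ & $1$ & $2R^2-13R+7=2r^e$ & $7$\\
 & & & & $3$ & $6R^2-19R+9=2r^e$ & none with $R\ge27$\\
6 & $\frac{p-1}4$ & $\{4R+1,2R+1\}$ & $6R+2$ & $1$ & $8R^2-6R-3=r^e$ & none\\ \hline
\end{tabular}
\smallskip
\caption{Equation \eqref{e:main} for $\PSL_2(q)$ with $q\ge7$}\label{t:psl}
\end{table}

Cases 2 and 5 give A4 and A3. Case 4 would need $p=9$, which is not prime. Case 1 gives $\bG\cong\PSL_2(9)\cong A_6$, which is well known not to be generated by three involutions of which two commute. Indeed, the four-groups of $A_6$ are conjugate under its automorphism group, so we may suppose that $\gen{\bar a,\bar c}$ is regular on $\{1,2,3,4\}$ and fixes $5$ and $6$. Transitivity then forces $\bar b=(1\,5)(2\,6)$, after relabelling. All three generators now preserve the partition $12\,|\,34\,|\,56$, whereas $A_6$ is primitive. This proves (A).

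\section{The case $G/O\cong\PGL_2(q)$: proof of part (B)}\label{s:B}

Let $q\ge5$, let $\ell=|O/N|$, and let $H_0$ be the preimage of $K$ in $H$. By Lemma~\ref{l:core}, $O/N$ is central in $H_0$. If $\rho$ is a prime dividing $\ell$, then a Sylow $\rho$-subgroup of $H_0$ is cyclic and meets the centre, so it is central in its normaliser. Burnside's transfer theorem gives $H_0$ a normal $\rho$-complement, and hence $\rho\nmid|K|$. Thus $\gcd(\ell,r|K|)=1$, and $H_0\cong K\times C_\ell$ by the Schur--Zassenhaus theorem. We regard $K$ as a minimal normal subgroup of $H$.

In Lemma~\ref{l:three}, $A_0=A$ is now even, so $R$ is $q$ or $B$. Up to duality, $\bar n=q-\eta$, and either $R=q$ and $\bar m\in\{B,2B\}$, or $R=B$ and $\bar m=q=p$.

If $\ell>1$, then $b\notin H_0$ because $b$ inverts $O/N$, and so every element outside $H_0$ inverts $O/N$. As $K$ has no element of order $q\pm1$, we have $y\notin H_0$, and hence $Y=1$. Therefore
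\[ u=\ell\bar m,\qquad v=q-\eta. \]
For the same reasons, $\ell=1$ if $\bar m=2B$ or if $\bar b\in K$.

If $s\ge1$, then each of $a,b,c$ inverts a non-trivial element of $N$. One of them lies in $H_0$, since otherwise $\gen{x,y}\le H_0$, and that one lies in $K$. So Lemma~\ref{l:size}(b) applies with $W=K$, which contains $A_4$:
\begin{equation}\label{e:faith}
\text{if } s\ge1,\text{ then } K \text{ is faithful on } N/\Phi(N),\text{ and } |N|\ge r^3 .
\end{equation}
There are four cases.

\medskip
\noindent\emph{Case 1: $R=q$ and $\bar m=2B$.} Here $\ell=1$ and $\{u,v\}=\{R-1,R+1\}$. By \eqref{e:s}, $r^s$ is $1$ or $R$, and \eqref{e:main} becomes
\[ R^2-4R-1=4r^e\qquad\text{or}\qquad R^2-5=4r^{e-s}. \]
Since $R\ge5$, \eqref{e:Q} gives $R=5$ in both cases. These are B1 and B2. In B2 we have $-\chi=25|N|\ge5^5$ by \eqref{e:faith}.

\medskip
\noindent\emph{Case 2: $R=q$ and $\bar m=B$.} Equation \eqref{e:main} is $r^suv-2u-2v=2r^e$, and the odd number $B$ divides $u$. As $q\equiv-\eta\bmod B$, we get $r^e\equiv-v\equiv2\eta\bmod B$. Also $r^e\equiv\pm r^f\bmod B$ for some power $r^f\le q/r$. Hence $B$ divides $r^f\pm2$, and
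\[ (q-1)/2\le B\le q/r+2 . \]
So $q\in\{5,7,9\}$. If $q=5$, then $(\bar m,\bar n)=(3,4)$, which is impossible because the $(2,3,4)$ triangle group has order $24$. The values $7$ and $9$ give B3 and B4.

\medskip
\noindent\emph{Case 3: $R=B$ and $\eta=-1$.} Here $p=2r^t+1\ge7$, $u=\ell p$ and $v=p+1$. If $s=0$, then the left side of \eqref{e:main} is $\ell p(p-1)-2(p+1)$. This exceeds $2$ and is congruent to $-4$ modulo $r$, so it is not $2r^e$. Hence $s\ge1$, and $e>s$ by \eqref{e:s}.

By \eqref{e:faith}, an element of order $p$ in $K$ has a primitive $p$th root of unity as an eigenvalue on $N/\Phi(N)$. This element is conjugate in $H$ to each of its non-trivial powers, so all $p-1$ primitive roots are eigenvalues. Thus $|N|\ge r^{p-1}$. Since $-\chi=r^{t+e-s}|N|$, we obtain $d\ge2r^t+t+1$. This is B5.

\medskip
\noindent\emph{Case 4: $R=B$ and $\eta=1$.} Here $\bar b\in K$ by Lemma~\ref{l:three}, so $\ell=1$. Then $u=p=2R-1$ and $v=2R-2$, and \eqref{e:main} becomes
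\[ r^s(2R-1)(R-1)-(4R-3)=r^e . \]
If $s=0$, this is $2R^2-7R+4=r^e$, and \eqref{e:Q} gives $R=3$. If $s\ge1$, then $r^s=(4R-3)_r$ by \eqref{e:s}, so $r=3$. For $R\ge9$ we would have $s=1$ and $6R^2-13R+6=3^e$, contrary to \eqref{e:Q}. So $R=3$ and $s=2$. Thus $p=5$ and $s\in\{0,2\}$, which gives B6 if $N=1$ and B7 otherwise. This proves (B).

\section{The soluble case: proof of part (C)}\label{s:C}

By Lemma~\ref{l:top}, it remains to treat $\bG\cong V$, the larger dihedral $2$-groups, and $S_4$. Put $j=|X|$ and $k=|Y|$. These are odd, and are coprime to each other and to $r$. Each group $H$ found below is visibly almost Sylow-cyclic.

\medskip
\noindent\emph{Case 1: $\bG\cong V$.} Here $\bar m=\bar n=2$, and Lemma~\ref{l:core} gives $H=X\gen a\times Y\gen c\cong D_j\times D_k$. As $m\equiv n\equiv2\bmod4$, Lemma~\ref{l:parts} gives $m_r=n_r$, with $(u,v)=(2j,2k)$. Equation \eqref{e:main} becomes $jkr^s-j-k=r^e$, that is,
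\[ (jr^s-1)(kr^s-1)=r^{e+s}+1 . \]
The left side is divisible by $4$, so $r\equiv3\bmod4$ and $e+s$ is odd. If $s=0$, this is C3.

Let $s\ge1$. Then $|N|\ge r^{2s}$ by Lemma~\ref{l:size}(a), so $-\chi=r^{e-s}|N|$ gives $d\ge e+s$. Suppose that $r>3$ and $e+s<5$. The inequality $(r^s-1)^2\le r^{e+s}+1$ forces $s=1$ and $e=2$. Then $j+k=rh$, where $h=jk-r$ is positive and even, and so
\[ 0\le(j-1)(k-1)=2-(h-1)(r-1)<0 . \]
This contradiction shows that $d\ge5$ when $r>3$, and we have C4.

\medskip
\noindent\emph{Case 2: $\bG$ is a dihedral $2$-group of order at least $8$.} One of $\bar x,\bar y$ lies outside the cyclic subgroup of index $2$, so we may take $\bar m=2$. Then $\bar a$ commutes with $\bar b$ and $\bar c$. Hence it is central, and lies in $\bG'=\Phi(\bG)$. It follows that $\bG=\gen{\bar b,\bar c}$, and that $a$ centralises $X$, so $X=1$. Comparing orders gives $H=\gen{b,c}\cong D_\ell$, where $\ell=k\bar n$ is a multiple of $4$.

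If $m_r\ne n_r$, then Lemma~\ref{l:parts} gives $r=3$ and type $\{4,6\}$, so $\ell=4$. This is C1, and $|N|=-3\chi\ge9$.

Otherwise $(u,v)=(2,\ell)$, and \eqref{e:main} becomes $\ell(r^s-1)=2(r^e+1)$. So $s\ge1$, and $r^s-1$ divides $r^e+1$. Reducing $e$ modulo $s$ gives $r^s-1\le r^{s-1}+1$. Hence $r^s=3$ and $\ell=3^e+1$. This is C2, and $|N|\ge9$ by Lemma~\ref{l:size}(a).

\medskip
\noindent\emph{Case 3: $\bG\cong S_4$.} As $\bG$ is not dihedral, $\bar m,\bar n\in\{3,4\}$. Two $3$-cycles are even, and two $4$-cycles whose product is an involution generate a $2$-group. So we may take $(\bar m,\bar n)=(3,4)$. Then $\bar x\in\bG'$, while $x$ inverts $Y$, so $Y=1$.

The normal four-group of $\bG$ lies in $\bG'$, so its preimage in $H$ is $V\times X$, and $V$ is a minimal normal subgroup of $H$. Put $\ell=3j$. In $H$ we have $\gen{a,b}\cong D_\ell$, which meets $V$ trivially because $\ell$ is odd. Hence $H\cong V\rtimes D_\ell$. Since $m$ is an odd multiple of $3$ and $n\equiv4\bmod8$, Lemma~\ref{l:parts} gives $m_r=n_r$.

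Suppose that $r=3$. Then $3\nmid j$, so $m=\ell\cdot3^{s-1}$ and $n=4\cdot3^s$ with $s\ge1$. The involution $\bar b$ inverts a $3$-cycle, so it is odd. As $\bar y$ is also odd, $\bar c$ is even, and so $c\in V$. Also $c$ inverts $\gen y\cap N\ne1$. The two parts of Lemma~\ref{l:size} now give $|N|\ge\max(3^{2s-1},27)\ge3^{s+1}$. Finally $-\chi\ge(5\ell/3-4)|N|\ge27$. This is C6.

Suppose that $r>3$. Then $(u,v)=(\ell,4)$, and \eqref{e:main} becomes
\[ \ell(2r^s-1)=r^e+4 . \]
Reduction modulo $3$ gives $r\equiv5\bmod6$. If $s=0$, this is C5. If $s\ge1$, then $|N|\ge r^{2s}$, so $-\chi=r^{e-s}|N|$ gives $d\ge e+1$. Write $e=hs+f$ with $0\le f<s$. Modulo $2r^s-1$ we have $0\equiv2^h(r^e+4)\equiv r^f+2^{h+2}$. Therefore $2^{h+2}\ge2r^s-1-r^f\ge r^s$, and
\[ d\ge hs+1\ge s^2\log_2r-2s+1 . \]
This is C7, and (C) is proved.

\section{Constructions}\label{s:ex}

It remains to show that each row occurs. In this section we allow $m$ or $n$ to be $2$. We apply two operations to a few small groups.

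\begin{lem}\label{l:twist}
Let $H$ be a $(2,m,n)^*$-group with a subgroup of index $2$ that contains $c$ but neither $a$ nor $b$, and let $w$ be coprime to $|H|$. Then some $(2,wm,n)^*$-group has the form $C_w\rtimes H$.
\end{lem}

\begin{proof}
Let the subgroup centralise $C_w=\gen z$, and let the other elements of $H$ invert it. Take the involutions $za$, $b$ and $c$. Then $za$ commutes with $c$. The element $zx$ has order $wm$, and its powers include $z$ and $x$.
\end{proof}

The second operation is Macbeath's homology cover.

\begin{lem}\label{l:cover}
Let $H$ be a finite $(2,m,n)^*$-group and $r$ an odd prime. Let $m'=r^\alpha m$ and $n'=r^\beta n$, where $\alpha,\beta\ge0$ and $1/m'+1/n'<1/2$. Then some $(2,m',n')^*$-group $G$ has a normal $r$-subgroup $M$ with $G/M\cong H$ and $|M|\ge r^{\alpha|H|/2m+\beta|H|/2n}$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the full $(2,m',n')$ triangle group, and let $\Lambda$ be the kernel of $\Gamma\to H$. The quotient of the hyperbolic plane by $\Lambda$ is the non-orientable surface carrying the map of $H$. It has a cone point of order $r^\alpha$ at each of the $|H|/2m$ face centres, and one of order $r^\beta$ at each of the $|H|/2n$ vertices. Hence \cite{Mac}
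\[ \Lambda=\gen{\,d_1,\dots,d_g,z_1,\dots,z_h\mid z_1^{k_1},\dots,z_h^{k_h},\ d_1^2\cdots d_g^2z_1\cdots z_h\,}, \]
where $g\ge1$, and the $z_i$ are rotations about the cone points, of orders $k_i$. Let $k=r^{\max(\alpha,\beta)}$, and let $L$ be generated by the commutators and $k$th powers in $\Lambda$. Then $L$ is normal in $\Gamma$. As $k$ is odd, the long relation merely eliminates $d_1$ modulo $L$, so
\[ M=\Lambda/L\cong C_k^{\,g-1}\times C_{k_1}\times\dots\times C_{k_h}, \]
with each $z_i$ keeping its order. Therefore $x$ and $y$ have orders $m'$ and $n'$ in $G=\Gamma/L$. The subgroup $\gen{x,y}$ has index at most $2$, so it contains $M$. It maps onto $H$, and so it is $G$.
\end{proof}

For starting groups, take the following involutions in $\PGL_2(q)$:
\[ a(z)=-z,\qquad b(z)=\frac{z+\mu}{z-1},\qquad c(z)=\frac\lambda z . \]
Their determinants are $-1$, $-1-\mu$ and $-\lambda$, and $ac$ is an involution. Writing $\tau=\mathrm{tr}^2/\det$, we find
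\[ \tau(x)=\frac4{1+\mu},\qquad\tau(y)=\frac{(\lambda+\mu)^2}{\lambda(1+\mu)} . \]
A non-identity element has order $p$, $3$ or $4$ if $\tau$ is $4$, $1$ or $2$ respectively. It has order $5$, $7$ or $8$ if $\tau$ is a root of $\tau^2-3\tau+1$, $\tau^3-5\tau^2+6\tau-1$ or $\tau^2-4\tau+2$ respectively. With $\iota^2=-1$ in $\F_9$, we obtain the following triples.

\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Group & $(\mu,\lambda)$ & $(\tau(x),\tau(y))$ & $(m,n)$ & Generators in $\PSL_2(q)$\\ \hline
$\PSL_2(5)$ & $(0,-1)$ & $(4,4)$ & $(5,5)$ & $a,b,c$\\
$\PSL_2(5)$ & $(0,1)$ & $(4,1)$ & $(5,3)$ & $a,b,c$\\
$\PSL_2(13)$ & $(0,1)$ & $(4,1)$ & $(13,3)$ & $a,b,c$\\
$\PSL_2(13)$ & $(3,-1)$ & $(1,-1)$ & $(3,7)$ & $a,b,c$\\
$\PGL_2(5)$ & $(0,2)$ & $(4,2)$ & $(5,4)$ & $a,b$\\
$\PGL_2(7)$ & $(3,-1)$ & $(1,-1)$ & $(3,8)$ & $c$\\
$\PGL_2(7)$ & $(0,-1)$ & $(4,-1)$ & $(7,8)$ & $c$\\
$\PGL_2(9)$ & $(-\iota,\iota-1)$ & $(-1-\iota,\iota)$ & $(8,5)$ & $a$\\ \hline
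\end{tabular}
\end{center}

In each line, Dickson's list of subgroups \cite{Dic} shows that no proper subgroup of the named group contains elements of orders $m$ and $n$ whose product is an involution. So $x$ and $y$ generate the group. We use the last line in its dual form, with $(m,n)=(5,8)$ and $c\in\PSL_2(9)$. We also need:
\begin{itemize}
\item $S_5\cong\PGL_2(5)$ with $(a,b,c)=\big((1\,2),(2\,3)(4\,5),(3\,4)\big)$ and $(m,n)=(6,4)$;
\item $S_4$ with $(a,b,c)=\big((1\,2),(2\,3),(1\,2)(3\,4)\big)$ and $(m,n)=(3,4)$;
\item $D_n=\gen{b,c}$ for $n\in\{2,4\}$, with $a=(bc)^{n/2}$ and $m=2$.
\end{itemize}

The starting groups themselves realise A1, A3, A4, B1, B3 and B6. For C3, apply Lemma~\ref{l:twist} to $D_2$ with $w=3$, and then dually with $w=5$. This gives $D_3\times D_5$, of type $\{6,10\}$, with $\chi=-7$. For C5, apply it to $S_4$ with $w=5$, which gives type $\{15,4\}$ and $\chi=-11$. For the other ten rows, apply Lemma~\ref{l:twist} where a value of $w$ is shown below, and then Lemma~\ref{l:cover}.

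\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Row & Starting group & $w$ & $r$ & Final $(m,n)$ & $-\chi$\\ \hline
A2 & $\PSL_2(5)$, $(5,3)$ & & 3 & $(15,3)$ & $3|M|$\\
B2 & $\PGL_2(5)$, $(6,4)$ & & 5 & $(30,20)$ & $25|M|$\\
B4 & $\PGL_2(9)$, $(5,8)$ & $(3^{11}+8)/55$ & 3 & $(15w,24)$ & $3^{12}|M|$\\
B5 & $\PGL_2(7)$, $(7,8)$ & $(3^{21}+8)/77$ & 3 & $(21w,24)$ & $3^{21}|M|$\\
B7 & $\PGL_2(5)$, $(5,4)$ & & 3 & $(45,36)$ & $27|M|$\\
C1 & $D_4$, $(2,4)$ & & 3 & $(6,4)$ & $|M|/3$\\
C2 & $D_4$, $(2,4)$ & & 3 & $(6,12)$ & $|M|$\\
C4 & $D_2$, $(2,2)$ & & 3 & $(6,6)$ & $|M|/3$\\
C6 & $S_4$, $(3,4)$ & & 3 & $(3,12)$ & $|M|$\\
C7 & $S_4$, $(3,4)$ & $(5^{31}+4)/27$ & 5 & $(15w,20)$ & $5^{30}|M|$\\ \hline
\end{tabular}
\end{center}

Each $w$ is an integer prime to $r$ and to the order of the starting group. Indeed, the first is $3221$. For the second, $3^{21}+8$ is $0$ modulo $11$ and $7$ modulo $49$. For the third, $5^{31}+4\equiv27\bmod81$. In every line $M=O_r(G)$, and $|M|\ge9$ by Lemma~\ref{l:cover}, so $\chi=-r^d$ with $d\ge1$. This completes the proof of Theorem~\ref{t:main}.

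\section{Concluding remarks}\label{s:rem}

The tables show that $m_r=n_r$ for every regular map of characteristic $-r^d$, except for the maps of type $\{4,6\}$ with $r=3$.

Section~6 of \cite{CGS} proposes members of B6 and B7 with $\ell>1$. Case 4 of Section~\ref{s:B} shows that these do not exist: $b$ would have to invert $C_\ell$, yet it lies in $\PSL_2(5)\times C_\ell$. For almost Sylow-cyclic groups, the same restriction appears in \cite[Theorem~5.4]{CPS}. Both rows are nevertheless non-empty, as we have seen.

As in \cite{CGS}, the theorem does not determine the group $N$. For explicit lists of the maps with $d\le4$, which we have not reproved, see \cite{CGS} and \cite{LT1}.

\end{document}
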